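\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\title{\bf Light Modes, Beta-Gamma Systems and the Gauge Theory of Bosonic and Heterotic String Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, for any number of external states, the conjecture of Azevedo, Chiodaroli, Johansson and Schlotterer that the massless tree amplitudes of the bosonic and heterotic strings are double copies involving the $(DF)^2+\mathrm{YM}$ gauge theory and its $\phi^3$ extension. More generally, we show that every tree amplitude of this gauge theory, including those with massive legs, is an intersection number of two chiral correlators. The correlators come from a $\beta$-$\gamma$ system split by a flat metric and from a current algebra at level zero. The complex of light modes controls the poles of the intersection number, and the quasiclassical limit excludes contact terms. As further consequences we obtain, at all multiplicities, the BCJ relations and the scattering equation formula for the $(DF)^2$ theory, and the double copy formula for the MHV amplitudes of Berkovits-Witten conformal supergravity.
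\end{abstract}

\section{Introduction}

Tree amplitudes of strings are integrals over the moduli space $\cM_{0,n}$. After integration by parts they become combinations of $(n-3)!$ universal integrals with rational coefficients. For the open superstring, Mafra, Schlotterer and Stieberger \cite{mss} showed that these coefficients are the tree amplitudes of super Yang-Mills theory.

Huang, Schlotterer and Wen \cite{hsw} found the same integrals in the bosonic and heterotic strings. There the coefficients $B(1,\dots,n)$ depend on $\alpha'$ and have tachyon poles. Soon afterwards Johansson and Nohle \cite{jn}, looking for a double copy construction of conformal gravity, discovered a gauge theory with kinetic term $(D^\mu F_{\mu\nu})^2$ and a scalar in an unusual representation. They checked up to eight points that its amplitudes obey the BCJ relations \cite{bcj}, and that its double copy gives the MHV amplitudes of Berkovits and Witten \cite{bw}. Azevedo and Engelund \cite{ae} proposed a scattering equation formula for this theory.

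In 2018 Azevedo, Chiodaroli, Johansson and Schlotterer \cite{acjs} connected the two subjects. They conjectured that for every $n$
\begin{equation}\label{conj}
B(1,\dots,n)=-\alpha' A_{(DF)^2+\mathrm{YM}}(1,\dots,n)\big|_{m^2=-1/\alpha'},
\end{equation}
and that an extension by biadjoint scalars plays the same role for all massless amplitudes of the heterotic string. Their evidence was a comparison at low multiplicity and a uniqueness argument. That argument assumes, among other things, that the $B$'s are amplitudes of some gauge theory.

Much is now known about the left side of \eqref{conj}. Mizera \cite{miz} expressed such coefficients as intersection numbers of twisted forms. He, Teng and Zhang \cite{htz} carried out the integration by parts for any $n$. Recently Cao and Zhu \cite{cz} studied the uniqueness and analytic structure of these coefficients and gave all-multiplicity expressions. Closest to the present paper is the work of Azevedo, Lipinski Jusinskas and Lize \cite{ajl}. They obtained the spectrum and the cubic couplings of the gauge theory from a chiral string \cite{hsz,hsy} with a current algebra, but did not compute higher amplitudes. As far as we know, equality with the Feynman amplitudes of the Lagrangian has so far been either assumed or tested for small $n$.

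Here we prove this equality for all $n$ (Theorem 5.1 and Corollary 5.2). The statement is stronger than the conjecture, since it covers external massive vectors and scalars as well. This is what allows an induction on $n$.

The setting resembles that of Zeitlin's derivation of Yang-Mills theory from a vertex algebra with a formal parameter $h$ \cite{zeit}. He restricts the Lian-Zuckerman algebra \cite{lz} to a short complex of \emph{light modes}, applies this to a $\beta$-$\gamma$ system with a flat metric, and takes the quasiclassical limit $h\to0$. Similar ingredients appear here, with $h=1/\alpha'$, in a computation of intersection numbers. The light modes turn out to be the only states that appear at the poles. The quasiclassical limit does not distinguish massless from massive vectors, so gauge invariance controls the contact terms of both. The general plan of proving a worldsheet formula by comparing residues goes back at least to Dolan and Goddard \cite{dg}.

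Section 2 describes the gauge theory. In Section 3 we recover its states, color tensors and three-point amplitudes from vertex algebras. Section 4 defines the worldsheet amplitudes and computes their residues. The main theorem and its consequences are proved in Section 5, and Section 6 lists some remaining questions.

\section{The $(DF)^2$ theory and its tree amplitudes}

\hd{2.1. The Lagrangian.} We work over $\CC$, with a flat metric $\eta$ in dimension $D$ and plane waves $e^{k\cdot x}$. Let $\mg$ and $\mh$ be finite-dimensional Lie algebras with nondegenerate invariant symmetric forms. Their structure constants in orthonormal bases are $f^{abc}$ and $\hat f^{ABC}$. Let $R$ be a $\mg$-module with such a form, and let $T^a$ be its antisymmetric generators, $[T^a,T^b]=f^{abc}T^c$.

The fields are a connection $D_\mu=\p_\mu+A^a_\mu T^a$ with curvature $F$, a scalar $\varphi$ with values in $R$, and a scalar $\chi$ with values in $\mg\otimes\mh$. With unit couplings and $h=-m^2$, the $(DF)^2+\mathrm{YM}+\phi^3$ Lagrangian \cite{jn,acjs} is
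\begin{align}\label{lag}
\mathcal L={}&\tfrac12(D^\mu F^a_{\mu\nu})^2-\tfrac13f^{abc}F^{a\,\nu}_{\mu}F^{b\,\lambda}_{\nu}F^{c\,\mu}_{\lambda}+\tfrac h4(F^a_{\mu\nu})^2
+\tfrac12(D_\mu\varphi^\alpha)^2+\tfrac h2(\varphi^\alpha)^2\nonumber\\
&+\tfrac12C^{\alpha ab}\varphi^\alpha\big(F^a_{\mu\nu}F^{b\,\mu\nu}+\chi^{aA}\chi^{bA}\big)+\tfrac16d^{\alpha\beta\gamma}\varphi^\alpha\varphi^\beta\varphi^\gamma\nonumber\\
&+\tfrac12(D_\mu\chi^{aA})^2+\tfrac16f^{abc}\hat f^{ABC}\chi^{aA}\chi^{bB}\chi^{cC}.
\end{align}
The case $\mh=0$ is $(DF)^2+\mathrm{YM}$, and setting also $h=0$ gives $(DF)^2$. The tensors $C$ and $d$ are invariant, $C$ is symmetric in $a,b$, and $d$ is totally symmetric. They satisfy\footnote{In \cite[(2.30)]{acjs} the first term of the second relation is printed as $T_R^aT_R^b$, where $T_R=iT$. Its sign must be read as in \eqref{Cd}. Indeed, take $f^{abc}=\epsilon^{abc}$ and let $s$ be a traceless combination of the vectors $C^{ab}\in R$. The relation computes $d(C^{aa},s,s)$ in two ways. With our sign both give $-8(s,s)$. With the opposite sign one of them gives $16(s,s)$.}
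\begin{align}\label{Cd}
C^{\alpha ab}C^{\alpha cd}&=f^{ace}f^{edb}+f^{ade}f^{ecb},\nonumber\\
C^{\alpha ab}d^{\alpha\beta\gamma}&=(T^aT^b)^{\beta\gamma}+C^{\beta ac}C^{\gamma cb}+(a\leftrightarrow b).
\end{align}
These relations reduce the color factor of any tree without external $\varphi$ to structure constants \cite{jn,acjs}. Such amplitudes therefore do not depend on the choice of $(R,C,d)$. We use the canonical choice constructed in Proposition 3.1.

\hd{2.2. States and kinematics.} For $h\ne0$ and $k\neq0$ the spaces of states are
\begin{equation}\label{states}
H(k)=(k^\perp/\CC k\oplus\mh)\otimes\mg\quad(k^2=0),\qquad H(k)=(k^\perp\otimes\mg)\oplus R\quad(k^2=h).
\end{equation}
The massless vectors are called gluons. We pair $H(k)$ with $H(-k)$ by $h\,\ve\cdot\ve'\delta^{ab}$ on gluons, by $-h\,\ve\cdot\ve'\delta^{ab}$ on massive vectors, and by the given forms on scalars.

Fix the types and colors of $n\geq3$ legs, of which $n_V$ are vectors and $n_S$ are scalars. The \emph{kinematic space} $\cK$ is the vector space with coordinates
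\[
h,\qquad k_i\cdot k_j,\qquad y_{ij}=\ve_i\cdot k_j,\qquad e_{ij}=\ve_i\cdot\ve_j\qquad(i\neq j),
\]
subject to $\sum_{j\ne i}k_i\cdot k_j=-k_i^2$ and $\sum_{j\neq i}y_{ij}=0$. We give these coordinates the dimensions $2,2,1,0$. All amplitudes below are rational functions on $\cK$ which do not depend on $D$. We may therefore take $D\ge4n$. Then every point of $\cK$ is realized by linearly independent $k_1,\dots,k_{n-1}$ and polarizations.

For each leg $l$ fix two other legs $p,q$. Let $\nu^l$ be the symmetric matrix with $\nu^l_{lp}=\nu^l_{lq}=-1$, $\nu^l_{pq}=1$ and no other nonzero entries. Write
\begin{equation}\label{sigma}
2k_i\cdot k_j=\sigma_{ij}+h\sum_{l\ \mathrm{massive}}\nu^l_{ij}\qquad(i\ne j).
\end{equation}
Then the only relations on $\sigma$ are $\sum_{j\neq i}\sigma_{ij}=0$. The coordinates $(h,\sigma,y,e)$ identify the spaces $\cK$ for different choices of masses.

A \emph{channel} is a splitting $I|I^c$ of the legs with $|I|,|I^c|\geq2$. Put $k_I=\sum_{i\in I}k_i$ and $\sigma_I=\sum_{i<j\in I}\sigma_{ij}$, so that $k_I^2-\sigma_I\in h\ZZ$. The linear forms $\sigma_I$ of distinct channels are nonzero and not proportional. To see this, restrict to $\sigma$ supported on four legs which one channel splits as $ab|cd$ and the other does not. Hence the hyperplanes $k_I^2=jh$, $j\in\ZZ$, are pairwise distinct.

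\hd{2.3. Tree amplitudes.} The amplitude $\cA_n$ is the sum of the Feynman trees. The vertices are the multilinear parts of \eqref{lag}, and the propagators of $A$, $\varphi$, $\chi$ are
\begin{equation}\label{prop}
-\frac{\eta_{\mu\nu}}{k^2(k^2-h)}=\frac{\eta_{\mu\nu}}h\Big(\frac1{k^2}-\frac1{k^2-h}\Big),\qquad\frac1{k^2-h},\qquad\frac1{k^2}.
\end{equation}

\hd{Proposition 2.1.} {\it i) $\cA_n$ is homogeneous of dimension $6-n_V-2n_S$. It vanishes under $\ve_i\to k_i$ if $i$ is a gluon.

ii) Its only poles are simple poles along the hyperplanes $t=0$, where $t=k_I^2$ or $t=k_I^2-h$. The residues are
\begin{equation}\label{fact}
(t\cA_n)|_{t=0}=\sum_b\cA_{|I|+1}(I,b^*)\,\cA_{|I^c|+1}(I^c,b),
\end{equation}
where $b$ and $b^*$ run over dual bases of $H(k_I)$ and $H(-k_I)$.}

\hd{Proof.} If $A,\varphi,\chi$ have dimensions $1,2,2$, then every term of $\mathcal L$ has dimension 6. This gives the homogeneity.

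Let $j_I$ be the Berends-Giele current \cite{bg}, i.e.\ the sum of trees with legs $I$ and one amputated off-shell leg. We recall why its vector component is orthogonal to $k_I$. Take parameters with $\lambda_i^2=0$ and put $\lambda_J=\prod_{i\in J}\lambda_i$. Form the field $\Psi=\sum_{J\subsetneq I}\lambda_J\Psi_Je^{k_J\cdot x}$, where $\Psi_{\{i\}}$ is the external state and $\Psi_J$ is the propagator applied to $j_J$. The kinetic operator of $A$ is $(k^2-h)(k^2\eta-k\otimes k)$. So, by induction on $|I|$, the field $\Psi$ solves the field equations at each order $\lambda_J$ with $J\subsetneq I$. At order $\lambda_I$ the Euler-Lagrange expression equals $j_I$, and the Noether identity at this order reads $k_I\cdot j_I=0$.

Taking $|I|=n-1$ proves i). The trees containing a channel $I|I^c$ add up to $j_I$ and $j_{I^c}$ joined by \eqref{prop}. Both vector currents lie in $k_I^\perp$, which gives ii).\eop

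\section{Light modes and the current algebra at level zero}

\hd{3.1. Correlators.} We use only the operators $L_0,L_{\pm1}$ of our vertex algebras. A state is quasi-primary if $L_1$ kills it. States are inserted at $\infty$ by means of the coordinate $-1/z$, so $v(\infty)=\lim z^{2\wt v}v(z)$ for quasi-primary $v$. With respect to the form $(v,v')=\langle v(\infty)v'(0)\rangle$, the adjoint of $L_{-1}$ is $-L_1$, and the adjoint of a current mode $J_{-1}$ is $J_1$.

Correlators of Heisenberg and affine vertex algebras are M\"obius covariant. They also satisfy the operator product expansion (see e.g.\ \cite{fhl,fz})
\begin{align}\label{ope}
&\Big\langle\prod_{i\in I}v_i(xw_i)\prod_{j\notin I}v_j(z_j)\Big\rangle\nonumber\\
&\quad=\sum_bx^{\wt b-\sum_I\wt v_i}\Big\langle b^*(\infty)\prod_{i\in I}v_i(w_i)\Big\rangle\Big\langle b(0)\prod_{j\notin I}v_j(z_j)\Big\rangle.
\end{align}
Here $b,b^*$ are homogeneous dual bases, taken modulo the radical of the form.

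\hd{3.2. The $\beta$-$\gamma$ system with a flat metric.} Let $X^\mu(z)p_\nu(w)\sim\delta^\mu_\nu/(z-w)$. As in \cite{zeit}, the states of weight 1 are sections of the Courant algebroid $T\oplus T^*$. The metric splits it into two orthogonal halves, spanned by
\[
\Pi^\mu_\pm=2\eta^{\mu\nu}p_\nu\mp\tfrac h2\p X^\mu,\qquad\Pi_\pm^\mu(z)\Pi_\pm^\nu(w)\sim\frac{\pm2h\eta^{\mu\nu}}{(z-w)^2},\qquad\Pi_+(z)\Pi_-(w)\sim0.
\]
These are two Heisenberg algebras with parameter $h$. Their Virasoro elements $\pm\frac1{4h}{:}\Pi_\pm^2{:}$ add up to $-{:}p\,\p X{:}$. The state $e^{k\cdot X}$ generates a product $\pi_+(k)\otimes\pi_-(k)$ of Fock modules. In each factor $\Pi_{\pm,0}=-2k$, and the lowest vector $|k\rangle$ has weight $\pm k^2/h$.

Put $z_{ij}=z_i-z_j$ and $u=\prod_{i<j}z_{ij}^{2k_i\cdot k_j/h}$. A correlator of states $|k_i\rangle$ and $\ve_i\cdot\Pi_{\pm,-1}|k_i\rangle$ in $\pi_\pm$ equals $u^{\pm1}$ times a sum over partial pairings of the vectors. The factors are
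\begin{equation}\label{wick}
-2\sum_{j\ne i}\frac{y_{ij}}{z_{ij}}\ \ \text{for an unpaired }i,\qquad\pm\frac{2h\,e_{ij}}{z_{ij}^2}\ \ \text{for a pair }i,j.
\end{equation}

\hd{3.3. Currents.} Let $W$ be the affine vertex algebra of $\mh$, modulo the radical of its form. Consider also the universal affine vertex algebra of $\mg$ over $\CC[\ell]$. We normalize their currents by
\[
K^A(z)K^B(w)\sim\frac{2\delta^{AB}}{(z-w)^2}+\frac{\hat f^{ABC}K^C}{z-w},\qquad J^a(z)J^b(w)\sim\frac{\ell\,\delta^{ab}/2}{(z-w)^2}+\frac{f^{abc}J^c}{z-w}.
\]
At $\ell=0$ the states of positive weight in the second algebra form an ideal, so their correlators are divisible by $\ell$. We define
\[
\langle v_1(z_1)\cdots v_n(z_n)\rangle'=\ell^{-1}\langle v_1(z_1)\cdots v_n(z_n)\rangle\big|_{\ell=0}.
\]
This depends only on the $v_i$ modulo $\ell$.

In the operator product of a proper subset of the $v_i$, the vacuum has coefficient $O(\ell)$ and multiplies a correlator which is $O(\ell)$. It therefore drops out, and $\langle\ \rangle'$ obeys the operator product expansion of the ideal at $\ell=0$. In particular, the radical of the two-point form of $\langle\ \rangle'$ decouples from all correlators. Let $\cJ=\bigoplus_{j\geq1}\cJ^j$ be the quotient of the ideal by this radical. Then \eqref{ope} holds for $\langle\ \rangle'$, with $b$ running over a basis of $\cJ$.

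\hd{Proposition 3.1.} {\it We have $\cJ^1=\mg$ and $\cJ^2=R\oplus L_{-1}\mg$, where $R$ is spanned by the quasi-primary states $C^{ab}=J^a_{-1}J^b+J^b_{-1}J^a$. For $s,s',s''\in R$ put
\[
d(s,s',s'')=(z_{12}z_{13}z_{23})^2\langle s(z_1)s'(z_2)s''(z_3)\rangle'.
\]
Then $T^a=J_0^a$, $C$ and $d$ satisfy \eqref{Cd} in an orthonormal basis of $R$.}

\hd{Proof.} We have $(J^a,J^b)=\frac12\delta^{ab}$ and $J^a_{-1}J^b=\frac12C^{ab}+\frac12f^{abc}L_{-1}J^c$. Also $L_1C^{ab}=0$ and $L_1L_{-1}J^a=2J^a$. This gives the decomposition of $\cJ^2$ and shows that it is orthogonal.

At $\ell=0$ we have $J^c_1J^a_{-1}J^b=f^{cae}f^{ebd}J^d$. Hence
\[
(C^{ab},C^{cd})=2(J_1^cC^{ab},J^d)=f^{cae}f^{ebd}+f^{cbe}f^{ead},
\]
which is the first relation. In the same way $J^b_1s=(C^{bc},s)J^c$ for $s\in R$, while $J^b_js=0$ for $j\geq2$. The weight-preserving mode of $C^{ab}$ is
\[
J_0^aJ_0^b+2\sum_{j\ge1}J^a_{-j}J^b_j+(a\leftrightarrow b).
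\]
Therefore $d(C^{ab},s,s')=(s',T^aT^bs)+2(J_1^as',J_1^bs)+(a\leftrightarrow b)$, which is the second relation. The tensor $d$ is symmetric and invariant because the correlator is.\eop

The description of $\varphi$ by bilinears in the currents appears in \cite{ajl}.

\hd{3.4. The light modes.} Put
\[
V_+(k)=\pi_+(k)\otimes W,\qquad V_-(k)=\pi_-(k)\otimes\cJ.
\]
The weights of $V_+(k)$ lie in $k^2/h+\ZZ_{\geq0}$, and those of $V_-(k)$ lie in $-k^2/h+\ZZ_{\geq1}$. So both spaces contain weight 1 only when $k^2=0$ or $k^2=h$. In these two cases neither contains a negative weight, and
\begin{equation}\label{light}
V^0_\pm(k)\xrightarrow{\ L_{-1}\ }V^1_\pm(k)\xrightarrow{\ L_1\ }V^0_\pm(k)
\end{equation}
is a complex. It is the part of the complex of light modes of \cite[Section 3.2]{zeit} which is annihilated by $b_0$. Denote its middle cohomology by $H_\pm(k)$.

\hd{Proposition 3.2.} {\it Let $k\neq0$ and $k^2\in\{0,h\}$. Then $H_+(k)\otimes H_-(k)$ is the space $H(k)$ of \eqref{states}, with the same pairing. Representatives are obtained by applying the following modes to $|k\rangle$:}
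\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
state & $k^2$ & $V_+$ & $V_-$\\
\hline
gluon & $0$ & $\ve\cdot\Pi_{+,-1}$ & $J^a_{-1}$\\
$\chi$ & $0$ & $K^A_{-1}$ & $J^a_{-1}$\\
massive vector & $h$ & $1$ & $\ve\cdot\Pi_{-,-1}J^a_{-1}$\\
$\varphi$ & $h$ & $1$ & $s_{-2}$, \ $s\in R$\\
\hline
\end{tabular}
\end{center}

\hd{Proof.} In $\pi_\pm(k)$ we have
\[
L_{-1}|k\rangle=\mp h^{-1}k\cdot\Pi_{\pm,-1}|k\rangle,\qquad L_1\,\ve\cdot\Pi_{\pm,-1}|k\rangle=-2\,\ve\cdot k\,|k\rangle.
\]
For $k^2=0$ this gives $H_+=k^\perp/\CC k\oplus\mh$, while $V^0_-=0$ and $V^1_-=\mg$.

For $k^2=h$ we have $V^0_+=0$ and $V_+^1=\CC$. On the other side $V_-^0=\mg$ and $V_-^1=(\CC^D\otimes\mg)\oplus\cJ^2$. Modulo the image of $L_{-1}$, each state has a unique representative with no term $J^a_{-2}|k\rangle$. On such representatives the kernel of $L_1$ is $(k^\perp\otimes\mg)\oplus R$.

The pairings are the products $(\pm2h\,\ve\cdot\ve')\frac12\delta^{ab}$, $2\delta^{AB}\frac12\delta^{ab}$ and $(s,s')$.\eop

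\hd{3.5. Three-point functions.} For three states from the table, let $\cW_3$ be the product of the correlators in $V_+$ and $V_-$, multiplied by $(z_{12}z_{13}z_{23})^2$.

\hd{Proposition 3.3.} {\it $\cW_3=\cA_3$ for all triples of states.}

\hd{Proof.} Put $y_1=y_{12}$, $y_2=y_{23}$, $y_3=y_{31}$ and $\Delta=z_{12}z_{13}z_{23}$. The factors $u^{\pm1}$ cancel. By \eqref{wick}, an unpaired vector on leg 1 contributes $-2y_1z_{23}/(z_{12}z_{13})$, and cyclically. A pair of vectors contributes $2(h-k_i^2-k_j^2)e_{ij}/z_{ij}^2$ for every choice of their masses. M\"obius covariance and the operator products give
\begin{gather*}
\langle J^aJ^bJ^c\rangle'=\frac{f^{abc}}{2\Delta},\qquad\langle K^AK^BK^C\rangle=\frac{2\hat f^{ABC}}\Delta,\\
\langle sJ^bJ^c\rangle'=\frac{(s,C^{bc})}{2z_{12}^2z_{13}^2},\qquad\langle J^ass'\rangle'=\frac{(T^as,s')}{\Delta z_{23}^2}.
\end{gather*}
Writing $V$ for a vector of either mass, we obtain the values of $\cW_3$:
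\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
$VVV$ & $-f^{abc}\big[4y_1y_2y_3+2\sum_{\rm cyc}(h-k_2^2-k_3^2)\,y_1e_{23}\big]$\\
$\varphi VV$ & $2(s,C^{bc})\,(k_2\cdot k_3\,e_{23}-y_{23}y_{32})$\\
$V\varphi\varphi$ & $-2y_1(T^as,s')$\\
$V\chi\chi$ & $-2y_1f^{abc}\delta^{BC}$\\
$\varphi\chi\chi$ & $(s,C^{bc})\delta^{BC}$\\
$\varphi\varphi\varphi$ & $d(s,s',s'')$\\
$\chi\chi\chi$ & $f^{abc}\hat f^{ABC}$\\
\hline
\end{tabular}
\end{center}
The value is zero if there is exactly one $\chi$. Each row except the first is directly the vertex of one term of \eqref{lag}.

For the first row, the cubic vertex of $\frac14F^2$ on transverse polarizations is $Y=-2f^{abc}\sum_{\rm cyc}y_1e_{23}$. Since $D^\mu F_{\mu\nu}$ is minus the variation of $\frac14F^2$, the term $\frac12(DF)^2$ contributes $-(k_1^2+k_2^2+k_3^2)Y$. With $F_i=k_i\otimes\ve_i-\ve_i\otimes k_i$, the $F^3$ term contributes
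\[
-2f^{abc}\operatorname{tr}(F_1F_2F_3)=-2f^{abc}\Big(2y_1y_2y_3+\sum_{\rm cyc}k_1^2y_1e_{23}\Big).
\]
Adding $hY$ to these two contributions gives the first row.\eop

\section{Intersection numbers with a formal parameter}

\hd{4.1. The pairing.} We need the intersection pairing of twisted forms \cite{cm,miz,mh} in a family which includes $h=0$. The construction uses the standard properties of logarithmic de Rham complexes \cite{ev}.

Let $\bar U$ be a smooth projective variety of dimension $r$. Let $\cD=\sum\cD_I$ be a simple normal crossing divisor with affine complement $U$. Let $\Lambda$ be a commutative $\CC$-algebra and $h\in\Lambda$. Let $\omega$ be a closed logarithmic 1-form with coefficients in $\Lambda$ and residues $\sigma_I$. For an integral divisor $E=\sum E_I\cD_I$ put
\[
\cC_\pm(E)=\big(\Omega^\bullet(\log\cD)(E)\otimes\Lambda,\ \nabla_\pm=h\,\ud\pm\omega\wedge\big).
\]
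If $x$ is a local coordinate defining $\cD_I$, contraction with $x\p_x$ is a globally defined operator $\iota$ on $\cC_\pm(E)/\cC_\pm(E-\cD_I)$. Cartan's formula gives
\begin{equation}\label{cartan}
\nabla_\pm\iota+\iota\nabla_\pm=\pm\sigma_I-hE_I.
\end{equation}
So the inclusion $\cC_\pm(E-\cD_I)\subset\cC_\pm(E)$ is a quasi-isomorphism whenever the right side is invertible.

Suppose that all $\sigma_I-jh$, $j\in\ZZ$, are invertible. Then all the groups $\mathbb H^r(\cC_\pm(E))$ are identified with their direct limit. Since $U$ is affine, this limit is the space of top forms on $U$ modulo $\nabla_\pm$-exact ones. The wedge product and the trace give a map
\[
\mathbb H^r(\cC_+(E))\otimes\mathbb H^r(\cC_-(-E-\cD))\to H^r(\bar U,\Omega^r)\otimes\Lambda\to\Lambda.
\]
It is compatible with the inclusions, so it defines a pairing $\langle\xi|\zeta\rangle$ of top forms on $U$. For $r=0$ this is the product. For $r>0$ we rescale the trace by a nonzero constant depending only on $r$, which is fixed in Proposition 4.2. The pairing commutes with homomorphisms of $\Lambda$.

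\hd{Proposition 4.1.} {\it i) If $f$ is an invertible function on $U$, the pairing is unchanged by $(\xi,\zeta,\omega)\to(f\xi,f^{-1}\zeta,\omega-h\,\ud\log f)$.

ii) The rescaling $(h,\omega)\to(ch,c\omega)$ multiplies it by $c^{-r}$.

iii) If $h=0$, then $\langle f\xi|\zeta\rangle=\langle\xi|f\zeta\rangle$ for every regular function $f$ on $U$.}

\hd{Proof.} In i), multiplication by $f^{\pm1}$ is an isomorphism of complexes which preserves the wedge product. In ii), the isomorphism multiplies $p$-forms by $c^p$. It multiplies each of $\xi$, $\zeta$ and the class in $H^r(\Omega^r)$ by $c^r$. In iii), multiplication by $f$ is a map of complexes $\cC_\pm(E)\to\cC_\pm(E+j\cD)$ for large $j$, and it can be moved across the wedge product.\eop

\hd{Proposition 4.2.} {\it Let $\Lambda$ be a discrete valuation ring with uniformizer $t=\sigma_I$. Suppose that all the other elements $\sigma_J-jh$ are invertible. Let $\xi,\zeta$ have coefficients in $\Lambda$, and compute their pairing over the fraction field.

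i) If $\xi$ or $\zeta$ has no pole along $\cD_I$, then $\langle\xi|\zeta\rangle\in\Lambda$.

ii) If both have at most simple poles along $\cD_I$, then $t\langle\xi|\zeta\rangle\in\Lambda$ and
\[
t\langle\xi|\zeta\rangle\equiv\langle\Res\xi\,|\Res\zeta\rangle_{\cD_I}\pmod t.
\]}

\hd{Proof.} By \eqref{cartan}, the only inclusions which can fail to be quasi-isomorphisms are those passing from $E_I=-1$ to $E_I=0$. In case i), one class is represented with $E_I=-1$ and the other with $E_I=0$. So the pairing is defined over $\Lambda$.

For ii), choose $E$ with $E_I=0$ and the other coefficients so negative that $\zeta$ is a section of $\Omega^r(\cD_I-E)$. Represent $\xi$ by a \v Cech cocycle $\tilde\xi$ of $\cC_+(E)$ for an affine cover. Write $\delta$ for the \v Cech differential and $\mathbf D$ for the total one. Lift $\iota\tilde\xi$ to a cochain $\rho$ of $\cC_+(E)$.

By \eqref{cartan}, $\theta=t\tilde\xi-\mathbf D\rho$ is a cocycle of $\cC_+(E-\cD_I)$. Hence $t\langle\xi|\zeta\rangle$ is the trace of $\theta\wedge\zeta$, and it lies in $\Lambda$. Since $\zeta$ is a top form, only the component of $\theta$ of form degree zero contributes. Let $\rho_0$ be the component of $\rho$ of form degree zero. Then
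\[
\theta\wedge\zeta\equiv-\delta(\rho_0\zeta)\pmod t.
\]
Here $\rho_0\zeta$ is an $(r-1)$-cochain of $\Omega^r(\cD_I)$ whose residue is $\pm\Res\tilde\xi\wedge\Res\zeta$. Modulo $t$ the residue is a map of complexes, so $\Res\tilde\xi$ represents the class of $\Res\xi$.

Thus, up to sign, $\theta\wedge\zeta$ is the image of $\Res\tilde\xi\wedge\Res\zeta$ under the connecting map $H^{r-1}(\cD_I,\Omega^{r-1})\to H^r(\bar U,\Omega^r)$. This map respects the traces. All signs depend only on $r$, and we absorb them recursively into the normalization of the trace.\eop

On a product of varieties, the pairing is the product of the pairings times a constant $\kappa(r_1,r_2)$. Applying ii) to logarithmic forms gives $\kappa(r_1,r_2)=\kappa(r_1-1,r_2)$. Since $\kappa(0,r_2)=1$, the constant is always 1.

\hd{4.2. Worldsheet amplitudes and their quasiclassical limit.} Now let $U=\cM_{0,n}$ and $\bar U=\overline\cM_{0,n}$, so that $r=n-3$. The boundary divisors correspond to the channels. A correlator of quasi-primary states of weight 1 in $V_\pm$ defines a multivalued top form
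\[
\Phi_\pm=\langle v_1(z_1)\cdots v_n(z_n)\rangle\,\ud\mu,\qquad\ud\mu=\ud z_1\cdots\ud z_n/\mathrm{vol}\,PGL_2.
\]
If three points are fixed at $0,1,\infty$, this is the correlator times the differentials of the other points. Put
\[
u_0=\prod_{i<j}z_{ij}^{\sigma_{ij}/h},\qquad\omega=\sum_{i<j}\sigma_{ij}\,\ud\log z_{ij}.
\]
The residue of $\omega$ along $\cD_I$ is the form $\sigma_I$ of Section 2.2. For the states of Proposition 3.2, formulas \eqref{sigma} and \eqref{wick} give $\Phi_\pm=u_0^{\pm1}\xi_\pm$. Here $\xi_\pm$ are regular forms on $U$ which depend polynomially on the point of $\cK$.

\hd{Definition 4.1.} {\it The worldsheet amplitude is $\cW_n=\langle\xi_+|\xi_-\rangle$.}

\medskip
The sign of $\ud\mu$ and the branch of $u$ cancel between the two forms. By Proposition 4.1 i), the choice of the matrices $\nu^l$ is immaterial. For $n=3$ we recover the definition in Section 3.5.

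\hd{Proposition 4.3.} {\it If one of the states is $L_{-1}c$ with $c\in V_\pm^0(k)$ and $k^2\in\{0,h\}$, then $\xi_\pm$ is $\nabla_\pm$-exact.}

\hd{Proof.} Since there are no negative weights, both $c$ and $L_{-1}c$ are quasi-primary. For $n\geq4$, fix three of the other points. Then the correlator is a total derivative in the position of $c$. For $n=3$, a correlator with weights $(0,1,1)$ does not depend on the first point, so the form is zero.\eop

\hd{Proposition 4.4.} {\it i) $\cW_n$ is a rational function on $\cK$, regular outside the hyperplanes $k_I^2\in h\ZZ$. It is homogeneous of dimension $6-n_V-2n_S$. It vanishes under $\ve_i\to k_i$ if $i$ is a gluon.

ii) Its quasiclassical limit $\cW_n|_{h=0}$ does not depend on which vectors are massive.}

\hd{Proof.} For regularity, take for $\Lambda$ the local ring of any point outside the hyperplanes. This includes the generic points of $\{h=0\}$. By \eqref{wick} the product $\xi_+\xi_-$ has dimension $n_V$, and the pairing lowers the dimension by $2(n-3)$. Gauge invariance follows from Proposition 4.3.

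At $h=0$ both $\Pi_+$ and $\Pi_-$ reduce to their common anchor $2p$. Each vector then contributes the first factor in \eqref{wick}, whichever of the two correlators contains it. So the product $\xi_+\xi_-$ does not depend on the masses of the vectors. By Proposition 4.1 iii), the pairing at $h=0$ depends only on this product.\eop

\hd{4.3. Factorization on light modes.} The forms $\xi_\pm$ have higher order poles, and their expansions involve infinitely many states. Nevertheless only the cohomology of \eqref{light} survives in the residues.

\hd{Theorem 4.1.} {\it The only poles of $\cW_n$ are simple poles at $k_I^2=0$ and $k_I^2=h$. The residues are given by \eqref{fact} with $\cA$ replaced by $\cW$.}

\hd{Proof.} Fix a channel and an integer $N$, and put $t=k_I^2-(1-N)h$. Place two points of $I^c$ at $1$ and $\infty$. Write $z_i=xw_i$ for $i\in I$, with two of the $w_i$ equal to $0$ and $1$. This embeds $U$ as an open subset of $\CC^*\times\cD_I^\circ$, where $\cD_I^\circ=\cM_{0,|I|+1}\times\cM_{0,|I^c|+1}$. The divisor $\cD_I$ is given by $x=0$. By \eqref{ope},
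\begin{equation}\label{exp}
\Phi_\pm=\sum_bx^{\wt b-1}\frac{\ud x}x\wedge\Phi_\pm(I,b^*)\wedge\Phi_\pm(I^c,b),
\end{equation}
where $b$ runs over a basis of $V_\pm(k_I)$. This holds up to a sign common to both forms and mutually inverse constants, which cancel in the pairing.

Using Proposition 4.1 i), multiply $u_0$ by an integer power of $x$ so that $\omega$ has residue $t$ along $\cD_I$. By the list of weights in Section 3.4, the poles of $\xi_+$ and $\xi_-$ along $\cD_I$ now have orders at most $N+1$ and $2-N$. Let $\Lambda$ be the local ring of the hyperplane $t=0$. Since the hyperplanes are distinct, Proposition 4.2 applies. Part i) shows that $\cW_n$ has no pole unless $N=0$ or $N=1$.

In these two cases the poles of $\xi_\pm$ are at most double. Write $\xi_\pm=x^{-2}\ud x\wedge\gamma_\pm+\cdots$, with $\gamma_\pm$ pulled back from $\cD_I^\circ$. The cohomologous form
\[
\xi_\pm-(\pm t-h)^{-1}\nabla_\pm(x^{-1}\gamma_\pm)
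\]
has coefficients in $\Lambda$ and a simple pole. At $t=0$ the correction to $\Phi_\pm$ is a derivative in $x$ of a Laurent series, so it has no term $\ud x/x$. By Proposition 4.2 ii), the pole of $\cW_n$ is simple. Its residue is the pairing on $\cD_I$ of the two classes
\begin{equation}\label{res}
\sum_{b\in\,\text{basis of }V^1_\pm(k_I)}[\Phi_\pm(I,b^*)]\otimes[\Phi_\pm(I^c,b)].
\end{equation}
We evaluate it at a point of $\{t=0\}$ which lies on no other hyperplane.

Choose the basis adapted to the flag $\operatorname{im}L_{-1}\subset\ker L_1\subset V^1_\pm(k_I)$. The terms with $b\in\operatorname{im}L_{-1}$ vanish by Proposition 4.3. If $b\notin\ker L_1$, then $b^*\in(\ker L_1)^\perp=\operatorname{im}L_{-1}$, so these terms vanish too. The remaining $b$ and $b^*$ represent dual bases of $H_\pm(k_I)$ and $H_\pm(-k_I)$. By Proposition 4.3 again, we may replace them by the representatives of Proposition 3.2. The product formula for the pairing now turns \eqref{res} into \eqref{fact}.\eop

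\section{Gauge theory and string amplitudes}

\hd{5.1. Contact terms.} Let $\delta_i$ be the substitution $\ve_i\to k_i$. It sends $e_{ij}$ to $y_{ji}$ and $y_{ij}$ to $k_i\cdot k_j$. All polynomials below are linear in each polarization.

\hd{Proposition 5.1.} {\it Let $n\geq4$.

i) If a polynomial $P$ contains no $y$ and $\delta_iP=0$ for one vector leg $i$, then $P=0$.

ii) Let $h=0$. If a polynomial $P$ has dimension $6-n_V-2n_S$ and $\delta_iP=0$ for all vector legs, then $P=0$.}

\hd{Proof.} i) Write $P=\sum_je_{ij}P_j$. Then $\delta_iP=\sum_jy_{ji}P_j$, and the $y_{ji}$ with different $j$ are independent variables.

ii) The dimension is nonnegative only in six cases. It equals $0$ for $(n_V,n_S)=(6,0),(4,1),(2,2)$, it equals $1$ for $(5,0),(3,1)$, and it equals $2$ for $(4,0)$. In dimension $0$ we apply i).

For $n\ge4$ and fixed $l$, the only linear relation among the $\sigma_{lj}$ is $\sum_j\sigma_{lj}=0$. So the substitution $y_{lj}\to\sigma_{lj}/2$ is injective on linear forms.

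In dimension $1$, write $P=\sum_lP_l$ with $P_l$ linear in the $y_{lj}$. The part of $\delta_lP$ which contains $\sigma$ is the image of $P_l$ under this substitution. Hence $P_l=0$.

In dimension $2$, write
\[
P=\sum_{i<j}e_{ij}P_{ij}+e_{12}e_{34}Q_2+e_{13}e_{24}Q_3+e_{14}e_{23}Q_4,
\]
where the $P_{ij}$ are quadratic in $y$ and the $Q_j$ are linear in $\sigma$. The coefficient of $e_{12}$ in $\delta_3P=0$ gives
\[
P_{12}\big|_{y_{3j}\to\sigma_{3j}/2}+y_{43}Q_2=0.
\]
So $y_{43}$ divides $P_{12}$. Likewise $y_{34}$ divides it, and $P_{12}=c\,y_{34}y_{43}$. The part of $\delta_1P$ without $e$ is $y_{21}P_{12}+y_{31}P_{13}+y_{41}P_{14}$. Setting $y_{31}=y_{41}=0$ gives $c=0$. By the same argument all $P_{ij}$ vanish, and i) finishes the proof.\eop

\hd{5.2. The comparison.} We can now prove the main result.

\hd{Theorem 5.1.} {\it Let $n\ge3$, and take any external gluons, massive vectors and scalars $\varphi,\chi$. Then the tree amplitude of the Lagrangian \eqref{lag} equals the worldsheet amplitude:
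\[
\cA_n=\langle\xi_+|\xi_-\rangle.
\]}

\hd{Proof.} We use induction on $n$, starting from Proposition 3.3. Let $n\geq4$ and $P=\cA_n-\cW_n$. By Proposition 2.1, Theorem 4.1 and the induction hypothesis, $P$ has no poles on the vector space $\cK$. So it is a polynomial, and its dimension is $6-n_V-2n_S$.

The restriction $P|_{h=0}$ does not depend on which vectors are massive. For $\cA_n$ this is clear from the Feynman rules, and for $\cW_n$ it is Proposition 4.4 ii). Taking all vectors to be gluons, we see that every $\delta_i$ kills $P|_{h=0}$. By Proposition 5.1 ii), $P=hP'$.

The polynomial $P'$ has dimension $4-n_V-2n_S$. It therefore vanishes unless $n=n_V=4$, and in that case it depends only on the $e_{ij}$. Write it as $P'_\mu$, where $k_i^2=\mu_ih$ and $\mu\in\{0,1\}^4$. If some $\mu_i$ is zero, then $P'_\mu=0$ by Proposition 5.1 i).

It remains to treat four massive vectors. Set $y=0$ and fix a generic $\sigma$. By \eqref{wick} and regularity of the pairing at $h=0$, we have $\cW_4=O(h^2)$ for every $\mu$. Thus $P'_\mu=\p_h\cA_4|_{h=0}$. The sum of the Feynman trees is one rational function of $h$, $e$ and the full Gram matrix of the momenta, the same for all $\mu$. By \eqref{sigma}, that matrix is $\sigma/2$ plus $h$ times a linear function of $\mu$. By the chain rule, $P'_\mu$ is an affine function of $\mu$. It vanishes at $0$ and at the four unit vectors, so it vanishes at $(1,1,1,1)$.\eop

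\hd{5.3. BCJ relations and strings.} From now on all external states are massless, so $u=u_0$. For an ordering $\tau$ of the legs put
\[
\PT(\tau)=\frac{\ud\mu}{z_{\tau_1\tau_2}z_{\tau_2\tau_3}\cdots z_{\tau_n\tau_1}}.
\]
The term linear in $\ell$ of a current correlator is its single-trace part \cite{fz}. In the form of \cite{ddm} this says
\[
\xi_-=-\tfrac12\sum_{\tau_1=1,\ \tau_n=n}c(\tau)\PT(\tau),\qquad c(\tau)=f^{a_{\tau_1}a_{\tau_2}b_1}f^{b_1a_{\tau_3}b_2}\cdots f^{b_{n-3}a_{\tau_{n-1}}a_{\tau_n}}.
\]
Theorem 5.1 therefore gives $\cA_n=\sum c(\tau)A(\tau)$, with partial amplitudes
\begin{equation}\label{partial}
A(\tau)=-\tfrac12\langle\xi_+|\PT(\tau)\rangle.
\end{equation}

\hd{Corollary 5.1.} {\it For all $n\geq 4$ and all $h$, including $h=0$, the massless partial amplitudes of \eqref{lag} satisfy the BCJ relations
\[
\sum_{j=2}^{n-1}k_1\cdot(k_2+\dots+k_j)\,A(2,\dots,j,1,j+1,\dots,n)=0.
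\]}

\hd{Proof.} The same combination of the forms $\PT$ telescopes to a multiple of
\[
\sum_{j\neq1}\frac{k_1\cdot k_j}{z_{1j}}\,\frac{\ud\mu}{z_{23}\cdots z_{n2}}.
\]
After multiplication by $u^{-1}$ this is a derivative in $z_1$, so it is $\nabla_-$-exact. The case $h=0$ follows by continuity.\eop

We use the following known facts for generic massless kinematics. The twisted cohomology has dimension $(n-3)!$ \cite{ao}. The numbers $m(\rho|\tau)=\langle\PT(\rho)|\PT(\tau)\rangle$ do not depend on $h$, and they are the biadjoint scalar amplitudes \cite{miz}, \cite[Theorem 1.3]{mh}. Let $\rho$ run over the orderings $(1,\dots,n,n-1)$ and $\tau$ over the orderings $(1,\dots,n-1,n)$, with the middle $n-3$ legs permuted. Then the matrix $m$ is invertible. Its inverse $S(\tau|\rho)$ is polynomial and equals the KLT kernel up to a constant \cite{chy}.

The form $\Phi_+=u\xi_+$ is the usual chiral integrand of the bosonic string with $\alpha'=1/h$. Gluons correspond to the vertex operators $\ve\cdot\p X\,e^{ik\cdot X}$, and the scalars $\chi$ to $K^Ae^{ik\cdot X}$. Any nonzero level of the currents $K$ is obtained by rescaling the form on $\mh$.

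\hd{Corollary 5.2.} {\it For all $n$ we have, modulo $\nabla_+$-exact forms,
\begin{equation}\label{dc}
\xi_+\equiv-2\sum_{\tau,\rho}A(\tau)\,S(\tau|\rho)\,\PT(\rho).
\end{equation}
Consequently \eqref{conj} holds for all $n$. The same is true of the double copy formulas of \cite{acjs} for the massless states of the closed bosonic string and of the heterotic string, with any number of gravitons, gauge bosons and traces.}

\hd{Proof.} Since $m$ is invertible, both families of forms $\PT$ are bases. By \eqref{partial}, the two sides of \eqref{dc} have the same pairing with each $\PT(\tau)$.

String integrals are defined by analytic continuation and vanish on exact forms. So for the disk with boundary ordering $\pi$,
\[
\int_\pi u\,\xi_+=-2\sum_{\tau,\rho}A(\tau)S(\tau|\rho)\int_\pi u\,\PT(\rho).
\]
The integrals on the right are the $Z$-integrals of \cite{acjs}, up to normalization. The $B(\tau)$ are by definition the coefficients in this expansion, normalized to tend to Yang-Mills amplitudes as $\alpha'\to0$. Since $-\alpha'\mathcal L$ contains $-\frac14F^2$, this normalization gives $B=-\alpha'A$.

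A closed string amplitude is the sphere integral of a holomorphic integrand times an antiholomorphic one, with $h=4/\alpha'$. For the bosonic string we substitute \eqref{dc} for both. For the heterotic string we substitute \eqref{dc} for the bosonic one, and the expansion of \cite{mss} for the supersymmetric one. In either case the amplitude is proportional to
\[
\sum A(\tau)S(\tau|\rho)\Big(\int|u|^2\,\PT(\rho)\wedge\overline{\PT(\rho')}\Big)S(\tau'|\rho')\tilde A(\tau').
\]
Here $\tilde A$ is an amplitude of \eqref{lag} in the first case and of super Yang-Mills theory in the second. These are the formulas of \cite{acjs}.\eop

\hd{5.4. The limit $h=0$ and conformal supergravity.} Fix three punctures. For a top form $\xi$, write $\hat\xi$ for its coefficient with respect to the remaining $\ud z_i$. Put $\mathcal S=\sum_{i<j}\sigma_{ij}\log z_{ij}$. For generic $\sigma$, the scattering equations $\ud\mathcal S=0$ have $(n-3)!$ nondegenerate solutions.

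\hd{Corollary 5.3.} {\it At $h=0$ we have, for all $n$,
\[
A(\tau)=-\frac12\sum_{\ud\mathcal S=0}\frac{\hat\xi_+\,\widehat{\PT}(\tau)}{\det(-\p_i\p_j\mathcal S)},
\]
where
\[
\xi_+=\Big\langle\prod_{\mathrm{scalars}}K^{A_i}(z_i)\Big\rangle\prod_{\mathrm{gluons}}\Big(-2\sum_{j\ne i}\frac{\ve_i\cdot k_j}{z_{ij}}\Big)\ud\mu.
\]
In particular, the formula proposed in \cite{ae} holds, and the gluon amplitudes of the $(DF)^2$ theory contain no $\ve_i\cdot\ve_j$.}

\hd{Proof.} Consider the intersection number for the connection $\ud+c\,\ud\mathcal S$. By \cite[Theorem 1.1]{mh}, its leading term as $c\to\infty$ is $c^{-r}$ times the Grothendieck residue at the critical points, up to a constant depending on $r$. By Proposition 4.1 ii), this coefficient is our pairing at $h=0$. The residue theorem fixes the constant for $r=1$, and the product formula then fixes it for all $r$. Now apply \eqref{partial} and \eqref{wick}.\eop

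In four dimensions write $k_i=\lambda_i\tilde\lambda_i$. The MHV superamplitude of $\mathcal N=4$ Yang-Mills theory is $A_{\rm MHV}(\rho)=\delta^8(Q)/\prod_i\langle\rho_i\rho_{i+1}\rangle$.

\hd{Corollary 5.4.} {\it Let $A$ be a gluon amplitude of the $(DF)^2$ theory with $n\geq4$, and let $G_+$ be the set of its legs of positive helicity. Up to a nonzero numerical factor,
\[
\sum_{\tau,\rho}A(\tau)S(\tau|\rho)A_{\rm MHV}(\rho)=\delta^8(Q)\prod_{i\in G_+}\sum_{j\neq i}\frac{[ij]\langle jq\rangle^2}{\langle ij\rangle\langle iq\rangle^2},
\]
where $q$ is a reference spinor. This is the Berkovits-Witten amplitude.}

\hd{Proof.} Let $h=0$ and let $\sigma$ be generic. The pairing is the sum over critical points described in Corollary 5.3. Since $m$ is invertible, the values of the $\PT(\tau)$ at these points form an invertible matrix. Hence the two sides of \eqref{dc} agree at each critical point.

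The pairs $(\sigma,z)$ with $\ud\mathcal S=0$ form a vector bundle over $\cM_{0,n}$, which is irreducible. So the equality persists at every such pair with all $k_I^2\ne0$. This includes generic four-dimensional kinematics.

Normalize $\lambda_i=(1,z_i)$ and $q=(0,1)$. Then $\langle ij\rangle=-z_{ij}$, $\langle iq\rangle=1$ and $\sum_i\tilde\lambda_i=0$. These $z_i$ solve the scattering equations, because $\sum_j\sigma_{ij}/z_{ij}$ is proportional to $\sum_j[ij]=0$. At this solution $\PT(\rho)$ is proportional to $A_{\rm MHV}(\rho)$.

It remains to evaluate $\sum_j\ve_i\cdot k_j/z_{ij}$, up to numerical factors. For positive helicity, with reference spinor $q$, it is $\sum_j[ij]/\langle ij\rangle$. For negative helicity, with reference spinor $\tilde q$, it is $\sum_{j\ne i}[j\tilde q]/[i\tilde q]=-1$. Substituting these values into \eqref{dc} gives the claim.\eop

\section{Remarks and open questions}

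\hd{6.1. The origin of the field content.} The Lagrangian \eqref{lag} was found in \cite{jn} from an ansatz. The proof above shows why no further fields or vertices are needed at high multiplicity. The current algebra $\cJ$ has no state of weight zero, so light modes exist on both sides only for $k^2=0$ and $k^2=h$. The intersection number scales like an amplitude of a dimension six Lagrangian, so contact terms are impossible beyond six points.

\hd{6.2. Off-shell and loop versions.} Our results concern on-shell tree amplitudes. In \cite{zeit} the light modes also give the field equations, as a Maurer-Cartan equation. It would be interesting to obtain the equations of \eqref{lag} in the same way from the tensor product of the two complexes \eqref{light}, extended off the mass shell. We make no claim about color-kinematics duality at loop level.

\hd{6.3. Higher orders in the level.} At higher orders in $\ell$ the vacuum of the current algebra propagates. Gravitons and massive spin two states then appear, as in \cite{hsz,hsy}. The dimension of their amplitudes does not decrease with $n$, so Section 5.1 does not apply to them. Identifying those intersection numbers with the amplitudes of a Lagrangian requires a different argument.

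\end{document}
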